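\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathds{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Penalisation at deterministic times]
{Penalisation at deterministic times and the universal sigma-finite measure of a submartingale of class $(\Sigma)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

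\begin{abstract}
Najnudel and Nikeghbali attached a $\sigma$-finite measure $\Q$ to each submartingale $X=N+A$ of class $(\Sigma)$. When $A_\infty=\infty$, they showed that it governs penalisation by weights of the form $\Gamma_tX_t$, and they left open the general problem of removing the factor $X_t$. We give conditions under which this factor can be removed, and we prove that they are also necessary when the inverse of $A$ is a subordinator. We deduce that local time and Feynman--Kac penalisations converge along deterministic times for every recurrent L\'evy process with continuous resolvent densities. Neither symmetry nor regular variation is assumed. For reflected diffusions in natural scale, we show that the penalisation theorem for the class (C) holds if and only if the speed measure satisfies a reverse doubling condition at infinity. Finally, we remove the assumption $A_\infty=\infty$ from the theorem on the weights $\Gamma_tX_t$ and from the associated decomposition of nonnegative supermartingales.
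\end{abstract}

\maketitle

\section*{Notation}
The integral of a variable $Y$ with respect to a measure $\PP$ is written $\PP[Y]$, and $\PP[Y;\Lambda]$ stands for $\PP[Y\one_\Lambda]$. We set $\sup\emptyset=0$ and $\inf\emptyset=\infty$. The letter $C$ denotes a finite constant which may change from line to line, and $a\asymp b$ means $a/C\le b\le Ca$. The supremum of a bounded nonnegative process $F$ is $\|F\|$. Limits in $t$ are taken as $t\to\infty$.

\section{Introduction}
In the penalisation problems of Roynette, Vallois and Yor \cite{RVY}, a probability measure $\PP$ is weighted by a functional $\Gamma_t$ and normalised, and one looks for a limit as $t$ tends to infinity. Najnudel, Roynette and Yor \cite{NRY} found that for Brownian motion many of these limits have densities with respect to a single $\sigma$-finite measure. Najnudel and Nikeghbali \cite{NN1} then constructed such a measure for all the processes in the following class.

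\begin{definition}[\cite{N,Y}]
A nonnegative submartingale $X$ is of class $(\Sigma)$ if $X=N+A$, where $N$ is a c\`adl\`ag martingale and $A$ is a continuous, adapted, nondecreasing process with $A_0=0$, such that $dA$ is carried by the zeros of $X$.
\end{definition}

\noindent
We always assume that $(\Omega,\F,(\F_t)_{t\ge0},\PP)$ has the property (NP) of \cite{NN3}. The natural enlargements of the canonical spaces of continuous and of c\`adl\`ag paths have this property. The filtration is then right-continuous and generates $\F$. Computations which involve only $\PP$ can be made in its usual augmentation.

\begin{theorem}[\cite{NN1}]\label{exist}
Let $X$ be of class $(\Sigma)$ and let $g=\sup\{t\ge0:X_t=0\}$. There is a unique $\sigma$-finite measure $\Q$ on $\F$ such that $\Q[g=\infty]=0$ and
\begin{equation}\label{master}
\Q[Y;\,g\le T]=\PP[YX_T]
\end{equation}
for all bounded stopping times $T$ and all bounded $\F_T$-measurable $Y$. Every $\PP$-negligible set of $\F_t$, $t<\infty$, is $\Q$-negligible.
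\end{theorem}

\noindent
Let $\Gamma$ be a nonnegative process with a $\Q$-a.e.\ limit $\Gamma_\infty$ such that $0<\Q[\Gamma_\infty]<\infty$. We say that \emph{penalisation holds for $\Gamma$} if
\begin{equation}\label{pen}
\frac{\PP[\Gamma_t;\Lambda]}{\PP[\Gamma_t]}\longrightarrow
\frac{\Q[\Gamma_\infty;\Lambda]}{\Q[\Gamma_\infty]}
\qquad\text{for all } s\ge0,\ \Lambda\in\F_s .
\end{equation}
The universal penalisation theorem of \cite{NN3} assumes that $A_\infty=\infty$, and gives this convergence with $\Gamma_tX_t$ in place of $\Gamma_t$ on the left. The classical weights, such as $f(A_t)$ or Feynman--Kac functionals, do not contain the factor $X_t$. The problem of treating them in general is raised at the end of Section 3 of \cite{NN3}.

Answers are known for several families of Markov processes. For reflected diffusions in natural scale, \eqref{pen} is proved in \cite{NN4} for a class of weights called (C), when the speed density is equivalent to $cx^\beta$ at infinity, $\beta>-1$, and satisfies some further bounds. Salminen and Vallois \cite{SV} treat functions of the local time when the L\'evy measure of the inverse local time is subexponential. Profeta \cite{P} treats functionals of last passage times, again under hypotheses on this measure. Yano, Yano and Yor \cite{YYY} settle the case of symmetric stable processes.

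To reach general processes, Profeta, Yano and Yano \cite{PYY} (diffusions) and Takeda and Yano \cite{TY} (L\'evy processes) replace $t$ by random times. Iba \cite{I} has recently obtained the Feynman--Kac penalisation of recurrent L\'evy processes along exponential times, for compactly supported potentials. He recovers deterministic times when the resolvent density at the origin is regularly varying with index in $(-1,0)$. Regular variation is also assumed in the asymptotics of hitting times given in \cite{GLM}.

In this paper we keep deterministic times and assume no regular variation. The weights are introduced in Section \ref{weights}, and the results are as follows.
\begin{itemize}
\item In Section \ref{general}, we prove \eqref{pen} for submartingales of class $(\Sigma)$ under conditions (H1)--(H4), which involve no Markov property (Theorem \ref{main}).
\item In Section \ref{regen}, we show that these conditions are necessary when the inverse of $A$ is a subordinator (Theorem \ref{converse}).
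\item In Section \ref{levy}, we treat \emph{all} recurrent L\'evy processes with continuous resolvent densities (Theorem \ref{levythm}). The weights include $f(L_t)$ for every integrable $f$, and Feynman--Kac functionals whose potential need not have compact support. For symmetric processes and for processes of finite variance, every admissible weight is allowed. A counterexample shows that this last statement fails for some asymmetric processes.
\item In Section \ref{diff}, we find exactly the speed measures for which the conclusion of \cite{NN4} is true (Theorem \ref{diffthm}).
\item In Section \ref{finite}, we extend the penalisation theorem and the supermartingale decomposition of \cite{NN3} to the whole class $(\Sigma)$.
\end{itemize}
We do not claim that our conditions are necessary outside the setting of Section \ref{regen}.

Some ideas come from earlier work. The study of hitting times in Section \ref{levy} adapts the time reversal argument behind the ratio theorems of Kesten and Spitzer for random walks \cite{KS,K,S}. Lemma \ref{tight} is related to the theorem of Greenwood and Monroe \cite{GM} on randomly stopped processes with regularly varying tails.

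\section{Some classes of weights related to the measure $\Q$}\label{weights}
Until Section \ref{finite}, we assume that $A_\infty=\infty$, $\PP$-almost surely. We set
$$x_0=\PP[X_0],\qquad \tau_u=\inf\{t:A_t>u\},\qquad \G_u=\F_{\tau_u},\qquad D_s=\tau_{A_s}.$$
Thus $D_s$ is the first time after $s$ at which $A$ increases. By right-continuity, $X$ vanishes at the times $\tau_u$ and $D_s$ when they are finite.

\begin{lemma}\label{basic}
For every stopping time $T$, one has $\Q[g\le T]=x_0+\PP[A_T]$. If this quantity is finite, then
\begin{equation}\label{wald}
\Q[T=\infty]=x_0+\PP[A_T]-\PP[X_T].
\end{equation}
If $T\ge s$ is a bounded stopping time and $Y$ is bounded and $\F_T$-measurable, then
\begin{equation}\label{after}
\Q[Y;\,g\le s]=\PP[YX_T;\,D_s>T].
\end{equation}
Moreover, $\{D_s=\infty\}=\{g\le s\}$, $\Q$-a.e.
\end{lemma}
\begin{proof}
By \eqref{master}, we have $\Q[g\le T\wedge t]=x_0+\PP[A_{T\wedge t}]$ and $\Q[g\le T\le t]=\PP[X_T;T\le t]$. The first two claims follow on letting $t\to\infty$, since $T<\infty$ $\PP$-a.s.\ when $A_T$ is integrable.

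Now let $T\ge s$ be bounded. The event $\{g\le s\}$ is contained in $\{g\le T<D_s\}$. The latter has $\Q$-measure
$$\PP[X_T;T<D_s]=\PP[X_{T\wedge D_s}]=\PP[X_s]=\Q[g\le s],$$
so the two events agree $\Q$-a.e. This gives \eqref{after}. The last claim follows by taking $T=t\to\infty$.
\end{proof}

\noindent
Taking $T=\tau_u$ in \eqref{wald}, we recover the fact that $A_\infty$ has distribution $x_0\delta_0+du$ under $\Q$.

\begin{definition}
A process $F$ is in the class (M) if it is bounded, nonnegative, nonincreasing, c\`adl\`ag and adapted, and if
$$\PP\Big[\int_0^\infty F_t\,dA_t\Big]<\infty.$$
It is in the class (M$_0$) if, in addition, it is constant on each interval $[s,D_s)$. An adapted process $\Gamma$ is \emph{admissible} if $0\le\Gamma\le F$ for some $F$ in (M), and if $\Gamma_t$ has a $\Q$-a.e.\ limit $\Gamma_\infty$.
\end{definition}

\noindent
The class (C) of \cite{NN3,NN4} is defined like (M), with the integral condition replaced by the following one: $\Q[F_\infty]<\infty$, and for some $a>0$ the process $F$ is constant from time $g^{[a]}=\sup\{t:X_t\le a\}$ onwards.

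For a bounded, nonnegative, nonincreasing, c\`adl\`ag, adapted $F$, we shall use the stopping times $\theta_c=\inf\{t:F_t\le c\}$, $0<c<\|F\|$. They satisfy
\begin{equation}\label{layer}
F_t=\int_0^{\|F\|}\one_{\theta_c>t}\,dc,\qquad \int_0^\infty F_t\,dA_t=\int_0^{\|F\|}A_{\theta_c}\,dc .
\end{equation}

\begin{proposition}\label{classes}
If $F$ is in {\rm(M)}, then $\Q[F_g]$ and $\PP[\int_{(0,\infty)}X_t\,|dF_t|]$ are finite. In particular, admissible weights have $\Q$-integrable limits, and {\rm(M$_0$)} is contained in {\rm(C)}. If $X$ is continuous, then {\rm(C)} is contained in {\rm(M)}.
\end{proposition}
\begin{proof}
By Lemma \ref{basic}, both $\Q[g<\theta_c]$ and $\PP[X_{\theta_c};\theta_c<\infty]$ are at most $x_0+\PP[A_{\theta_c}]$. Integration in $c$ gives the first claim. A process in (M$_0$) is constant from time $g$ onwards, since $D_g=\infty$, so it is in (C).

Suppose that $X$ is continuous. Then $X_g=0$ on $\{0<g<\infty\}$, so \eqref{master} gives $\Q[0<g=\theta_c]=0$. Hence $\PP[A_{\theta_c}]=\Q[0<g<\theta_c]$, and $\PP[\int F\,dA]\le\Q[F_g]$ for every $F$ as in \eqref{layer}. This argument does not use $A_\infty=\infty$.

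By \cite[Section 3]{NN3}, the process $(X-a)_+$ is of class $(\Sigma)$ and has the same measure $\Q$. Let $A'$ be its increasing process. For $F$ in (C), with the corresponding $a$, we obtain
$$\PP\Big[\int F\,dA'\Big]\le\Q[F_{g^{[a]}}]=\Q[F_\infty]<\infty.$$
Optional stopping gives $\PP[A_{\theta_c}]\le a+x_0+\PP[A'_{\theta_c}]$, so $F$ is in (M).
\end{proof}

\section{A universal penalisation theorem without the factor $X_t$}\label{general}
Let $r:(0,\infty)\to(0,\infty)$ be nonincreasing and tend to zero at infinity. We look for the estimate
\begin{equation}\label{rate}
\frac{\PP[\Gamma_t;\Lambda]}{r(t)}\longrightarrow\Q[\Gamma_\infty;\Lambda]
\qquad\text{for all }\Lambda\in\bigcup_{s\ge0}\F_s ,
\end{equation}
which implies \eqref{pen} when $0<\Q[\Gamma_\infty]<\infty$. We consider four conditions.
\begin{itemize}
\item[(H1)] For all $s\ge0$ and $\Lambda\in\F_s$, one has $\PP[\Lambda,\,D_s>t]/r(t)\to\PP[X_s;\Lambda]$.
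\item[(H2)] There is a constant $C_1$ such that, for $u,v\ge0$ and $t\ge1$,
$$\PP[(\tau_{u+v}-\tau_u)\wedge t\mid\G_u]\le C_1\,v\,t\,r(t).$$
\item[(H3)] There is a constant $C_0$ such that $r(t/2)\le C_0r(t)$ for $t\ge2$. Moreover, $r(t_k-y_k)/r(t_k)\to1$ whenever $1\le y_k\le t_k/2$ and $r(t_k)/r(y_k)\to0$.
\item[(H4)] For all $s\ge0$,
$$\lim_{\varepsilon\to0}\limsup_{t\to\infty}\frac{\PP[D_s>t,\ r(t)X_t\le\varepsilon]}{r(t)}=0 .$$
\end{itemize}
Condition (H1) is \eqref{rate} for the weights $\one_{t<D_s}$. Condition (H3) holds, for instance, if $r$ is regularly varying. Condition (H4) says that $X$ is seldom small during a long excursion.

\begin{theorem}\label{main}
Assume {\rm(H1)}, {\rm(H2)} and {\rm(H3)}.
\begin{itemize}
\item[(a)] The estimate \eqref{rate} holds for every $\Gamma$ in {\rm(M$_0$)}.
\item[(b)] If {\rm(H4)} is satisfied, it holds for every admissible $\Gamma$.
\end{itemize}
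Suppose in addition that a nonnegative, c\`adl\`ag, adapted process $\overline X$ satisfies
\begin{equation}\label{bar}
\PP[D_T>T+y\mid\F_T]\le r(y)\overline X_T
\end{equation}
for all $y\ge1$ and all bounded stopping times $T$.
\begin{itemize}
\item[(c)] The estimate \eqref{rate} holds for every $\Gamma$ in {\rm(M)} with $\PP[\int_{(0,\infty)}\overline X_t\,|d\Gamma_t|]<\infty$.
\item[(d)] If $\overline X\le C(1+X)$, then {\rm(H4)} is satisfied.
\end{itemize}
\end{theorem}

\noindent
We first prove two lemmas, under (H1)--(H3).

\begin{lemma}\label{window}
For $K>1$ and $t$ large enough, one can choose $y=y_K(t)\in[1,t/2]$ such that $r(y)\le C_0Kr(t)$ and, for all $s\geq 0$,
$$\eta_s(K):=\limsup_{t\to\infty}\frac{\PP[t-y<D_s\le t+y]}{r(t)}\underset{K\to\infty}{\longrightarrow}0 .$$
\end{lemma}
\begin{proof}
Suppose that $Kr(t)\le r(2)$. Let $y=2^{-j}t$, where $j\ge1$ is the least integer such that $r(y)\ge Kr(t)$. Then $r(2y)<Kr(t)$, so $y>1$ and $r(y)\le C_0Kr(t)$. By (H1),
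$$\eta_s(K)\le\PP[X_s]\,\limsup_{t\to\infty}\frac{r(t-y)-r(t+y)}{r(t)}.$$
Both $r(t)/r(y)$ and $r(t+y)/r(y)$ are at most $1/K$. So (H3), used at $t$ and at $t+y$, shows that this bound tends to zero as $K\to\infty$.
\end{proof}

\begin{lemma}\label{tight}
Let $F$ be in {\rm(M)}, and set $J_s=\int_s^\infty F_t\,dA_t$. Then
$$\limsup_{t\to\infty}\frac{\PP[F_t;\,D_s\le t]}{r(t)}\le C_0C_1\,\PP[J_s].$$
\end{lemma}
\begin{proof}
Let $R\le S$ be a.s.\ finite $(\G_u)$-stopping times, and let $y\ge1$. If $R$ and $S$ take their values in $\delta\mathbb N$, then
$$(\tau_S-\tau_R)\wedge y\le\sum_{k\ge0}\one_{R\le k\delta<S}\,\big((\tau_{(k+1)\delta}-\tau_{k\delta})\wedge y\big).$$
Hence (H2) gives $\PP[(\tau_S-\tau_R)\wedge y]\le C_1y\,r(y)\PP[S-R]$. This extends to general $R$ and $S$ by approximation from above. By Markov's inequality,
\begin{equation}\label{weak}
\PP[\tau_S-\tau_R\ge y]\le C_1r(y)\,\PP[S-R].
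\end{equation}

If $T$ is an $(\F_t)$-stopping time, then $A_T$ is a $(\G_u)$-stopping time, because $\{A_T\le u\}=\{T\le\tau_u\}$. Take $R=A_s$ and $S=A_{\theta_c\vee s}$, so that $\tau_R=D_s$ and $\theta_c\le\tau_S$. Take $y=y_K(t)$. On the event $\{D_s\le t<\theta_c\}$, one of the following occurs:
\begin{itemize}
\item $D_s\le t/2$ and $\tau_S-\tau_R\ge t/2$;
\item $D_s>t/2$ and $\tau_S-\tau_R\ge y$;
\item $t-y<D_s\le t$.
\end{itemize}
We bound the first case by \eqref{weak}. For the second, we apply \eqref{weak} to the stopping time equal to $S$ on the event $\{D_s>t/2\}\in\G_R$, and to $R$ elsewhere. After integration in $c$, we obtain
$$\PP[F_t;D_s\le t]\le C_1r(t/2)\PP[J_s]+C_1r(y)\PP[J_s;D_s>t/2]+\|F\|\,\PP[t-y<D_s\le t].$$
For fixed $K$, the middle term is $o(r(t))$, since $r(y)\le C_0Kr(t)$, $J_s$ is integrable and $D_s<\infty$ a.s. Divide by $r(t)$, let $t\to\infty$, and then let $K\to\infty$.
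\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that an admissible $\Gamma$ satisfies \eqref{rate} provided that, for all $s$,
\begin{equation}\label{stab}
\lim_{v\to\infty}\limsup_{t\to\infty}\frac{\PP[\,|\Gamma_t-\Gamma_v|;\,D_s>t]}{r(t)}=0 .
\end{equation}
Let $\Lambda\in\F_s$ and $s\le v\le t$. Then $\{D_s>t\}=\{D_s>v\}\cap\{D_v>t\}$. Condition (H1) extends from indicators to bounded variables by uniform approximation. Together with \eqref{after}, it gives
$$\frac{\PP[\Gamma_v;\Lambda,D_s>t]}{r(t)}\longrightarrow\PP[\Gamma_vX_v;\Lambda,D_s>v]=\Q[\Gamma_v;\Lambda,g\le s].$$
Since $\Q[g\le s]<\infty$, we can let $v\to\infty$ and deduce from \eqref{stab} that
$$\frac{\PP[\Gamma_t;\Lambda,D_s>t]}{r(t)}\longrightarrow\Q[\Gamma_\infty;\Lambda,g\le s].$$
Now let $s\to\infty$. Lemma \ref{tight}, applied to a process dominating $\Gamma$, shows that the contribution of $\{D_s\le t\}$ vanishes in this limit. This proves \eqref{rate}.

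(a) The numerator in \eqref{stab} is zero for $s\le v\le t$.

(b) Distinguish whether $r(t)X_t\le\varepsilon$ or not. By \eqref{after}, the quotient in \eqref{stab} is at most
$$\|\Gamma\|\,\frac{\PP[D_s>t,\ r(t)X_t\le\varepsilon]}{r(t)}+\frac1\varepsilon\,\Q[\,|\Gamma_t-\Gamma_v|;\,g\le s].$$
Let $t\to\infty$, then $v\to\infty$, then $\varepsilon\to0$.

(c) Let $y=y_K(t)$ and $v\geq s$. Write $\Gamma_v-\Gamma_t=\int\one_{v<\theta_c\le t}\,dc$, and apply \eqref{bar} at $\theta_c\wedge t$. This gives
$$\PP[\Gamma_v-\Gamma_t;\,D_s>t+y]\le r(y)\,\PP\Big[\int_{(v,\infty)}\overline X\,|d\Gamma|\Big].$$
The expectation on the right tends to zero as $v\to\infty$. So the left side of \eqref{stab} is at most $\|\Gamma\|\eta_s(K)$ for every $K$, and it is zero.

(d) Let $y=y_K(t)$. By \eqref{bar} at time $t$,
$$\PP[D_s>t+y,\ r(t)X_t\le\varepsilon]\le Cr(y)\big(1+\varepsilon/r(t)\big)\PP[D_s>t].$$
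The upper limit in (H4) is therefore at most $\eta_s(K)+CC_0K\varepsilon\,\PP[X_s]$. Let $\varepsilon\to0$, then $K\to\infty$.
\end{proof}

\begin{remark}
Under (H1)--(H4), the choice $\Gamma_t=\one_{t<T}$ and \eqref{wald} give
$$\PP[T>t]/r(t)\longrightarrow\PP[X_0+A_T-X_T]$$
for every stopping time $T$ with $\PP[A_T]<\infty$. For Brownian motion, results of this kind are due to Novikov \cite{No} and to Elworthy, Li and Yor \cite{ELY}.
\end{remark}

\section{The regenerative case}\label{regen}
We call $X$ \emph{regenerative} if $\sigma_u=\tau_u-\tau_0$ is a subordinator in the filtration $(\G_u)$. Let $\mathrm d$, $\nu$ and $\Phi$ be its drift, L\'evy measure and Laplace exponent, and set
$$\bar\nu(t)=\nu((t,\infty)),\qquad m(t)=\mathrm d+\int_0^t\bar\nu(s)\,ds,\qquad U(t)=\int_0^\infty\PP[\sigma_u\le t]\,du.$$
The function $U$ is subadditive, and by \cite[Section III.1]{Be},
\begin{equation}\label{renewal}
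1/U(t)\asymp\Phi(1/t)\asymp m(t)/t\qquad(t>0),
\end{equation}
with absolute constants. Since $t(1-e^{-v\Phi(1/t)})\le\PP[\sigma_v\wedge t]\le v\,m(t)$, condition (H2) is equivalent to
\begin{equation}\label{H2}
m(t)\le Ct\,r(t)\qquad(t\ge1).
\end{equation}

\begin{theorem}\label{converse}
Let $X$ be regenerative.
\begin{itemize}
\item[(a)] Penalisation holds for every $\Gamma$ in {\rm(M$_0$)} with $\Q[\Gamma_\infty]>0$ if and only if $\bar\nu$ is everywhere positive and {\rm(H1)--(H3)} hold with $r=\bar\nu$.
\item[(b)] Penalisation holds for every $\Gamma$ in {\rm(M)} with $\Q[\Gamma_\infty]>0$ if and only if $\bar\nu$ is everywhere positive and {\rm(H1)--(H4)} hold with $r=\bar\nu$.
\end{itemize}
\end{theorem}
\begin{proof}
Sufficiency is contained in Theorem \ref{main}. Assume that penalisation holds on the class in question.

\emph{A common rate.} Let $E_t=e^{-A_t}$ and $r(t)=\PP[E_t]/\Q[E_\infty]$. Let $\Gamma$ be in the class, with $\Gamma_\infty$ not a multiple of $E_\infty$. The limits in \eqref{pen} for $E$ and for $\Gamma$ then differ on some event $\Lambda$. The penalised measure of $E+\Gamma$ is a convex combination of those of $E$ and $\Gamma$, with coefficient $\PP[E_t]/\PP[E_t+\Gamma_t]$. Evaluating it on $\Lambda$, we see that this coefficient tends to $\Q[E_\infty]/\Q[E_\infty+\Gamma_\infty]$. Hence $\Gamma$ satisfies \eqref{rate}. Any $\Gamma$ in the class is the difference of $\Gamma+kE^2$ and $kE^2$, and both are of the preceding type for $k=1$ or for $k=2$. So \eqref{rate} holds on the whole class.

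\emph{Condition} (H1). Take $\Gamma_t=\one_{t<D_s}$ and use Lemma \ref{basic}.

\emph{Condition} (H2). Suppose that $\liminf r(t)U(t)=0$. Choose $t_k\to\infty$ such that $\sum_kk\,r(t_k)U(t_k+1)<\infty$, and put
$$\Gamma_t=\sum_kk\,r(t_k)\,\one_{t<D_{t_k+1}}.$$
Since $\PP[A_t]\le U(t)$, this process is in (M$_0$). But $\PP[\Gamma_{t_k}]\ge k\,r(t_k)$, contrary to \eqref{rate}. So $\liminf rU>0$, and \eqref{H2} follows from \eqref{renewal}.

\emph{Condition} (H3). Fix $s\ge1$ with $\PP[A_s]>0$. For $t>s$, the compensation formula gives
$$\PP[D_s>t]-\PP[D_0>t]=\PP\Big[\int_0^\infty\one_{\tau_u\le s}\,\bar\nu(t-\tau_u)\,du\Big].$$
By (H1), the left side is equivalent to $r(t)\PP[A_s]$. Therefore
\begin{equation}\label{compare}
\limsup\frac{\bar\nu(t)}{r(t)}\le1\le\liminf\frac{\bar\nu(t-s)}{r(t)} .
\end{equation}
In particular $\bar\nu>0$, and $r(t)\le2\bar\nu(t/2)\le4m(t)/t$ for large $t$. Thus $r\asymp1/U$ on $[1,\infty)$, which gives the first part of (H3).

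Suppose that the second part fails. Then there are $\delta>0$, $t_k\to\infty$ and $1\le y_k\le t_k/2$ such that
$$r(t_k)U(y_k+1)\to0,\qquad r(t_k-y_k)\ge(1+\delta)r(t_k).$$
By \eqref{rate}, $\PP[\tau_1>t]\sim(x_0+1)r(t)$. After passing to a subsequence, we may assume that the intervals $I_k=(t_k-y_k,t_k]$ are disjoint and that
$$\sum_k\PP[\tau_1\in I_k]\,U(y_k+1)\le\delta/2.$$
Define a stopping time by $T=D_{t_k+1}$ if $\tau_1\in I_k$, and $T=\tau_1$ if $\tau_1$ is in no $I_k$. Regeneration at $\tau_1$ gives $\PP[A_T]\le1+\delta/2$, and $\one_{t<T}$ is in (M$_0$). By \eqref{rate} and \eqref{wald}, the limit of $\PP[T>t]/r(t)$ is at most $x_0+1+\delta/2$. This contradicts
$$\PP[T>t_k]\ge\PP[\tau_1>t_k-y_k]\ge(x_0+1+o(1))(1+\delta)r(t_k).$$
So (H3) holds, and in particular $r(t-s)\sim r(t)$. By \eqref{compare}, $r\sim\bar\nu$, and we may replace $r$ by $\bar\nu$. This proves (a).

\emph{Condition} (H4), \emph{in case} (b). Suppose that it fails for some $s$. There are then $\delta>0$, times $s<t_k\uparrow\infty$ and numbers $\varepsilon_k>0$ such that
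$$\PP[D_s>t_k,\ r(t_k)X_{t_k}\le\varepsilon_k]\ge\delta\,r(t_k),\qquad
\sum_k\varepsilon_k\frac{\PP[D_s>t_k]}{r(t_k)}\le\frac\delta2 .$$
Let $T=D_s\wedge\inf\{t_k:r(t_k)X_{t_k}\le\varepsilon_k\}$. Then $A_T=A_s$ and $\PP[X_T]\le\delta/2$. By \eqref{rate} and \eqref{wald}, the limit of $\PP[T>t]/r(t)$ is at least $\PP[X_s]-\delta/2$. On the other hand, $\PP[T>t_k]\le\PP[D_s>t_k]-\delta r(t_k)$, so this limit is at most $\PP[X_s]-\delta$. This is a contradiction.
\end{proof}

\section{The case of recurrent L\'evy processes}\label{levy}
Let $Y$ be a recurrent real L\'evy process, starting from $x$ under $\PP_x$, with $\PP_0[e^{i\xi Y_t}]=e^{-t\Psi(\xi)}$. We assume only that $Y$ is not a compound Poisson process and that $0$ is regular for itself. Equivalently, $Y$ has bounded continuous resolvent densities $u_q$, $q>0$.

We use the following facts from \cite[Chapters II, IV and V]{Be}. The function $\Re\frac1{q+\Psi}$ is integrable, and
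\begin{equation}\label{fourier}
u_q(x)+u_q(-x)=\frac1\pi\int_\R\cos(\xi x)\,\Re\frac1{q+\Psi(\xi)}\,d\xi .
\end{equation}
Let $T_0$ be the hitting time of $0$, and let $L^z$ be the occupation density at $z$. Then
\begin{equation}\label{res}
\PP_x[e^{-qT_0}]=\frac{u_q(-x)}{u_q(0)},\qquad \PP_x\Big[\int_0^\infty e^{-qt}\,dL^z_t\Big]=u_q(z-x).
\end{equation}
Under $\PP_0$, the inverse $\tau$ of $L=L^0$ is a subordinator without drift, with exponent $\Phi(q)=1/u_q(0)$. Its L\'evy measure $\nu$ is the distribution of the lifetime $\zeta$ under the excursion measure $n$. By recurrence, $u_q(0)\to\infty$ as $q\to0$. We keep the notation $m$ and $U$ of Section \ref{regen}, and we set
$$r(t)=n[\zeta>t],\qquad h(x)=\lim_{q\to0}\big(u_q(0)-u_q(-x)\big),\qquad \bar h(x)=h(x)+h(-x).$$
Lemma \ref{hlemma} below shows that the limit exists, and that $X=h(Y)$ is of class $(\Sigma)$ with $A=L$. Let $\Q$ be the corresponding measure for $\PP=\PP_x$.

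\begin{theorem}\label{levythm}
For every starting point, \eqref{rate} holds for each of the following weights:
\begin{itemize}
\item[(a)] $\Gamma_t=f(L_t)$, where $f:\R_+\to\R_+$ is any integrable Borel function;
\item[(b)] any $\Gamma$ in {\rm(M)} such that $\PP[\int_{(0,\infty)}h(-Y_t)\,|d\Gamma_t|]<\infty$;
\item[(c)] $\Gamma_t=\exp(-\int L^z_t\,V(dz))$, where $V\ne0$ is a positive measure such that $\int(1+\bar h)\,dV<\infty$; in this case $0<\Q[\Gamma_\infty]<\infty$;
\item[(d)] any admissible $\Gamma$, provided that $h(-z)\le C(1+h(z))$ for all $z$. This condition is satisfied if $Y$ is symmetric or has finite variance.
\end{itemize}
\end{theorem}

\noindent
The part usually played by regular variation is taken by two inequalities, \eqref{sqrt} and \eqref{quad}, which hold for all the processes considered here.

\begin{lemma}\label{sqrtlemma}
There is an absolute constant $C$ such that, for $0<s\le t$,
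\begin{equation}\label{sqrt}
m(s)/\sqrt s\le C\,m(t)/\sqrt t .
\end{equation}
Consequently, $t\,r(t)\le m(t)\le Ct\,r(t)$ and $r(t/2)\le Cr(t)$ for all $t>0$, and $qu_q(0)\to0$ as $q\to0$.
\end{lemma}
\begin{proof}
A bounded probability density $f$ on $\R$ satisfies $\|f^{*k}\|_\infty\le\sqrt{e/k}\,\|f\|_\infty$ (\cite[Theorem 1]{BC}; see also \cite{R}). We apply this to $f=qu_q$, which attains its maximum at $0$ by \eqref{res}. For $p<q$, the resolvent expansion $u_p=\sum_{k\ge1}(q-p)^{k-1}u_q^{*k}$ gives
$$u_p(0)\le\sqrt e\,u_q(0)\sum_{k\ge1}\frac{(1-p/q)^{k-1}}{\sqrt k}\le3\sqrt e\,\sqrt{q/p}\;u_q(0).$$
This implies $pu_p(0)\to0$ and, by \eqref{renewal}, the bound \eqref{sqrt}. Hence $m(Kt)\ge2m(t)$ for an absolute constant $K$, and then
$$m(t)\le m(Kt)-m(t)\le Kt\,r(t).$$
The other inequalities follow from the monotonicity of $r$.
\end{proof}

\noindent
The next lemma is due to Takeda and Yano \cite{TY} when $1/(q+\Psi)$ is integrable. We give a proof without this assumption; the Fourier estimates are close to theirs.

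\begin{lemma}\label{hlemma}
The function $h$ exists, and it is nonnegative, continuous and subadditive. Under $\PP_x$, the variable $\bar h(Y_t)$ is integrable, $h(Y)-L$ is a martingale, $T_0$ is a.s.\ finite, and
\begin{equation}\label{green}
G(x,z):=\PP_x[L^z_{T_0}]=h(x)+h(-z)-h(x-z)\le\bar h(x).
\end{equation}
If $Y$ has infinite variance, then $G(x,z)\to h(x)$ as $|z|\to\infty$. If $Y$ has finite variance, then $h(x)/|x|$ has a finite positive limit as $|x|\to\infty$.
\end{lemma}
\begin{proof}
Let $h_q(x)=u_q(0)-u_q(-x)=u_q(0)\PP_x[1-e^{-qT_0}]$. This function is nonnegative, and it is subadditive by the strong Markov property.

Since $1/(1+\Psi)$ is the Fourier transform of a probability density, $|\Psi|$ is bounded away from zero outside any neighbourhood of $0$. Also $\Re\Psi(\xi)/\xi^2\to\PP_0[Y_1^2]/2\in(0,\infty]$ as $\xi\to0$. For $q\le1$ we therefore have $\Re\frac1{q+\Psi}\le w$, where $w=1/|\Psi|$ on $[-1,1]$ and $w=C\Re\frac1{1+\Psi}$ elsewhere. By \eqref{fourier},
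$$|h_q(x+z)-h_q(z)|\le h_q(x)+h_q(-x)\le\beta(x):=\frac1\pi\int_\R(1-\cos\xi x)\,w(\xi)\,d\xi .$$
The function $\beta$ is continuous and vanishes at $0$. At infinity it is $O(|x|)$, and it is $o(|x|)$ if the variance is infinite. Moreover $\PP_0[\beta(Y_t)]<\infty$, since $|1-e^{-t\Psi}|\le2\wedge t|\Psi|$.

By equicontinuity, $h_q$ has locally uniform subsequential limits as $q\to0$. For the moment, let $h$ denote one of them. From \eqref{res} and the Markov property,
\begin{align*}
e^{-qt}\PP_x[h_q(Y_t)]&=h_q(x)-(1-e^{-qt})u_q(0)+\PP_x\Big[\int_0^te^{-qs}dL_s\Big],\\
\PP_x\Big[\int_0^{T_0}e^{-qs}dL_s^z\Big]&=h_q(x)+h_q(-z)-h_q(x-z)-\frac{h_q(x)h_q(-z)}{u_q(0)} .
\end{align*}
In the limit, we get $\PP_x[h(Y_t)]=h(x)+\PP_x[L_t]$, hence the martingale property, and we get \eqref{green}. Also $\PP_x[T_0=\infty]=\lim h_q(x)/u_q(0)=0$. By \eqref{green}, two subsequential limits differ by a continuous additive function, that is, by a linear function.

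\emph{Infinite variance.} The limit is unique, because $\beta(x)=o(|x|)$. Let $|z_k|\to\infty$, and let $\ell$ be a subsequential limit of the functions $h(\cdot+z_k)-h(z_k)$. As $u_1$ is integrable and uniformly continuous, $\PP_z[L_t]\le e^tu_1(-z)\to0$ when $|z|\to\infty$. Hence $\PP_x[\ell(Y_t)]=\ell(x)$ for all $x$ and $t$. For each $a$, the process $\ell(Y+a)-\ell(Y)$ is then a bounded martingale. Stopping it at $T_0$ gives $\ell(x+a)-\ell(x)=\ell(a)$. So $\ell$ is linear, and $|\ell|\le\beta$ forces $\ell=0$. By \eqref{green}, $G(x,z)\to h(x)$.

\emph{Finite variance.} Here $Y$ is centred and $\Psi(\xi)\sim\PP_0[Y_1^2]\xi^2/2$. By subadditivity, the limits $c_\pm=\lim_{x\to+\infty}h(\pm x)/x$ exist. Fatou's lemma in \eqref{fourier} gives $c_++c_->0$. If $\Pi$ is the L\'evy measure of $Y$, then
$$\int_\R\frac{|\Im\Psi(\xi)|}{|\xi|^3}\,d\xi\le\int\Pi(dx)\int_\R\frac{|\xi x-\sin\xi x|}{|\xi|^3}\,d\xi=C\int x^2\,\Pi(dx)<\infty .$$
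Take a real odd Schwartz function $\phi$ such that $\int x\phi(x)dx\ne0$ and $\hat\phi$ is supported in $[-1,1]$. By Parseval's formula and $|\hat\phi(\xi)|\le C|\xi|$, for $R\ge1$ and all $q$,
$$\Big|\int\frac{h_q(Rx)}R\,\phi(x)\,dx\Big|\le\frac CR\int|\hat\phi(R\xi)|\,\Big|\Im\frac1{q+\Psi(\xi)}\Big|\,d\xi\le C\int_{|\xi|\le1/R}\frac{|\Im\Psi(\xi)|}{|\xi|^3}\,d\xi .$$
Letting $q\to0$ and then $R\to\infty$, we find $c_+=c_-$. Adding a nonzero linear function to $h$ would destroy this equality, so the limit is again unique.
\end{proof}

\begin{lemma}\label{quadlemma}
Let $\hat n_b(dz)=n[-Y_b\in dz,\ \zeta>b]$, a measure of mass $r(b)$. For each $x$ and almost every $b>0$,
\begin{equation}\label{average}
\PP_x[T_0>b]=\int G(x,z)\,\hat n_b(dz).
\end{equation}
Moreover, for all $x$ and all $0<b<t$,
\begin{equation}\label{quad}
\PP_x[r(t-T_0);\,b<T_0<t]\le r(b),\qquad \int_{(b,t)}r(t-s)\,\nu(ds)\le r(b/2)^2 .
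\end{equation}
In particular, $r$ satisfies {\rm(H3)}.
\end{lemma}
\begin{proof}
The compensation formula gives $u_q(-z)\,dz=u_q(0)\int_0^\infty e^{-qb}\,\hat n_b(dz)\,db$. By \eqref{res}, this means that
$$db\,\hat n_b(dz)=dz\,\PP_z[T_0\in db].$$
Let $\phi$ and $\chi$ be nonnegative Borel functions. By the occupation formula and the Markov property,
\begin{align*}
\int_0^\infty db\,\chi(b)\int\hat n_b(dz)\,\PP_x\Big[\int_0^{T_0}\phi(s)\,dL^z_s\Big]
&=\PP_x\Big[\int_0^{T_0}\phi(s)\,\PP_{Y_s}[\chi(T_0)]\,ds\Big]\\
&=\PP_x\Big[\int_0^{T_0}\phi(s)\chi(T_0-s)\,ds\Big].
\end{align*}
Hence, for almost every $b$,
\begin{equation}\label{reversal}
\PP_x[\phi(T_0-b);\,T_0>b]=\int\hat n_b(dz)\,\PP_x\Big[\int_0^{T_0}\phi(s)\,dL^z_s\Big].
\end{equation}
The exceptional set can be chosen independently of $\phi$, since the functions $e^{-ks}$, $k=0,1,\dots$, determine finite measures. The choice $\phi=1$ gives \eqref{average}.

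Next take $\phi(s)=r(y-s)\one_{s<y}$, with $y=t-b$. By the compensation formula, $\PP_x[\int_0^yr(y-s)\,dL^z_s]$ is the mean number of excursions from $z$ which straddle time $y$, so it is at most $1$. This proves the first inequality in \eqref{quad} for almost every $b$. It follows for every $b$ by approximation from above. The second inequality follows from the first by the Markov property of $n$ at time $b/2$.

Finally, let $y\le t/2$. Applying the second inequality to the interval $(t-y,t+y)$, we get $r(2y)\big(r(t-y)-r(t)\big)\le r(t/4)^2$. By Lemma \ref{sqrtlemma},
$$0\le\frac{r(t-y)}{r(t)}-1\le C\,\frac{r(t)}{r(y)},$$
which gives (H3).
\end{proof}

\noindent
We can now prove the analogue in continuous time of the ratio theorem of Kesten and Spitzer.

\begin{proposition}\label{ratio}
For all $x\in\R$ and $t>0$, one has $\PP_x[T_0>t]\le\bar h(x)r(t)$. Moreover,
$$\PP_x[T_0>t]/r(t)\longrightarrow h(x).$$
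\end{proposition}
\begin{proof}
The functions $r(t)$ and $\PP_x[T_0>t]$ are right-continuous, so we may discard a negligible set of times. The inequality then follows from \eqref{green} and \eqref{average}.

Suppose that the variance is infinite, and let $I$ be a compact interval. By the inequality just proved, there is $s\geq 1$ such that $\PP_z[T_0\le s]\ge1/2$ for all $z\in I$. By the Markov property of $n$ and (H3),
$$n[Y_t\in I,\ \zeta>t]\le2\big(r(t)-r(t+s)\big)=o(r(t)).$$
So the probability measures $\hat n_t/r(t)$ escape to infinity. Since $G(x,\cdot)$ is bounded and tends to $h(x)$ at infinity, \eqref{average} gives the limit.

If the variance is finite, the substitution $\xi=\sqrt q\,\xi'$ in \eqref{fourier} gives $u_q(0)\sim cq^{-1/2}$ with $c>0$. The Laplace transforms of $r$ and of $\PP_x[T_0>\cdot\,]$ are $1/(qu_q(0))$ and $h_q(x)/(qu_q(0))$. The limit follows from Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT}.
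\end{proof}

\noindent
To handle an arbitrary integrable function of the local time, we need one more estimate.

\begin{proposition}\label{density}
Under $\PP_0$, for every $t>0$, the variable $L_t$ has a density bounded by $Cr(t)$, where $C$ is an absolute constant.
\end{proposition}
\begin{proof}
Since $\tau$ has no drift, $t$ lies a.s.\ strictly inside one of its jumps \cite[Section III.2]{Be}. By the compensation formula, $L_t$ has the density $u\mapsto\PP_0[r(t-\tau_u);\tau_u<t]$. The event $\{\tau_u\le t/2\}$ contributes at most $r(t/2)\le Cr(t)$.

For $y\le t$, put $\kappa(y)=\int_{(0,y)}s\,r(y-s)\,\nu(ds)$. We split this integral at $y/2$, and use \eqref{quad} and \eqref{sqrt}:
$$\kappa(y)\le r(y/2)\,m(y)+y\,r(y/4)^2\le C\,m(y)^2/y\le C\,m(t)^2/t .$$
The Mecke formula for the jumps of $\tau$ gives $\PP_0[\tau_u\phi(\tau_u)]=u\int s\,\PP_0[\phi(\tau_u+s)]\,\nu(ds)$ for $\phi\ge0$. Hence
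\begin{align*}
\PP_0[r(t-\tau_u);\,t/2<\tau_u<t]&\le\frac2t\,\PP_0[\tau_u\,r(t-\tau_u);\,\tau_u<t]\\
&=\frac{2u}t\,\PP_0[\kappa(t-\tau_u);\,\tau_u<t]\le C\,\frac{m(t)^2}{t^2}\,u\,\PP_0[\tau_u<t].
\end{align*}
Finally, $u\,\PP_0[\tau_u<t]\le U(t)\le Ct/m(t)$, and $m(t)/t\le Cr(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levythm}]
The process $X=h(Y)$ is regenerative. Conditions (H2) and (H3) follow from Lemmas \ref{sqrtlemma} and \ref{quadlemma}. By the strong Markov property,
$$\PP[D_T>T+y\mid\F_T]=\PP_{Y_T}[T_0>y].$$
So Proposition \ref{ratio} gives \eqref{bar} with $\overline X=\bar h(Y)$. It also gives (H1), by dominated convergence and $r(t-s)\sim r(t)$. Parts (b) and (d) now follow from Theorem \ref{main}, Proposition \ref{classes} and Lemma \ref{hlemma}.

(a) By \eqref{quad}, $\PP_x[r(t-T_0);T_0<t]\le2r(t/2)$. The strong Markov property at $T_0$ and Propositions \ref{ratio} and \ref{density} then give
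$$\frac{\PP_x[\,|f(L_t)|\,]}{r(t)}+\Q[\,|f(L_\infty)|\,]\le C\Big(\bar h(x)|f(0)|+\int_0^\infty|f(u)|\,du\Big)$$
for all Borel $f$ and all $t>0$. By Theorem \ref{main}(a), the estimate \eqref{rate} holds for $f(u)=e^{-ku}$, $k\ge1$. These functions span a dense subspace of $L^1(\delta_0+du)$, by the Weierstrass theorem in the variable $e^{-u}$. So \eqref{rate} holds for all $f$.

(c) Regeneration at $\tau_1$ gives $\PP_0[\int_0^{\tau_1}e^{-qs}dL^z_s]=u_q(z)(1-e^{-1/u_q(0)})$. Letting $q\to0$, we get $\PP_0[L^z_{\tau_1}]=1$ for all $z$. In particular, $\rho:=\PP_0[\Gamma_{\tau_1}]<1$. Cutting the path at $\tau_0,\tau_1,\tau_2,\dots$, we obtain
$$\PP_x\Big[\int_0^\infty\Gamma_t\,dL_t^z\Big]\le\bar h(x)+\frac1{1-\rho}\qquad\text{for all }z.$$
The case $z=0$ shows that $\Gamma$ is in (M). Integration against $h(-z)V(dz)$ shows that (b) applies.

It remains to prove that $\Q[\Gamma_\infty]>0$. Write $\Gamma=e^{-W}$, and choose $s$ such that $\Q[g\le s]>0$. Apply \eqref{after} at the passage times of $W-W_s$ after time $s$, truncated at $t$. Let $t\to\infty$ and integrate over the level. This gives
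$$\Q[W_\infty-W_s;\,g\le s]=\PP_x\Big[\int_s^{D_s}X_t\,dW_t\Big]=\PP_x\Big[\int h(z)G(Y_s,z)\,V(dz)\Big],$$
which is finite by \eqref{green}. Hence $\Gamma_\infty>0$, $\Q$-a.e.\ on $\{g\le s\}$.
\end{proof}

\begin{remark}
Part (d) is false without a condition on $Y$. Let $Y$ be spectrally negative and strictly stable, of index $\alpha\in(1,2)$. Then $u_q(0)=cq^{1/\alpha-1}$, and $\PP_x[e^{-qT_0}]=\exp(-c'|x|q^{1/\alpha})$ for $x<0$. Hence $h=0$ on $(-\infty,0]$. The weight $\Gamma_t=e^{-L_t}\one_{Y_t<0}$ vanishes after $g$, so it is admissible and $\Gamma_\infty=0$. By scaling, $n[Y_t<0,\zeta>t]=p\,r(t)$ for a constant $p>0$. The compensation formula then gives
$$\PP_0[\Gamma_t]=p\,\PP_0[e^{-L_t}]\sim p\,r(t).$$
So \eqref{rate} fails, and with it (H4). By Theorem \ref{converse}, penalisation even fails for some weight in (M). We do not have a characterisation of (H4) in terms of $\Psi$.
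\end{remark}

\section{The case of diffusions}\label{diff}
Let $X$ be a regular diffusion on $\R_+$ in natural scale, started at a fixed point and instantaneously reflected at $0$. Let $\mu$ be its speed measure, normalised so that the generator is $\frac d{d\mu}\frac d{dx}$, and let $L$ be its local time at $0$ relative to $\mu$. We assume that $\int x\,\mu(dx)=\infty$. By Kotani's criterion \cite{Ko}, applied to the symmetrised diffusion on $\R$, the process $X-L$ is then a true martingale. So $X$ is of class $(\Sigma)$ and regenerative.

We say that a positive nondecreasing function $\phi$ is \emph{reverse doubling} if there is $K>1$ such that $\phi(Kx)\ge2\phi(x)$ for all large $x$. By iteration, the factor $2$ can be replaced by any constant larger than $1$.

\begin{theorem}\label{diffthm}
The following statements are equivalent:
\begin{itemize}
\item[(i)] the function $x\mapsto\mu([0,x])$ is reverse doubling;
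\item[(ii)] the estimate \eqref{rate} holds with $r=\bar\nu$ for every admissible $\Gamma$;
\item[(iii)] penalisation holds for every $\Gamma$ in {\rm(C)} with $\Q[\Gamma_\infty]>0$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $r=\bar\nu$, and let $T_x$ denote the hitting time of $x$. We use some classical facts \cite{IM,Kn}. The function $r$ is completely monotone, hence convex. The excursion measure satisfies $n[T_x<\zeta]=1/x$ and $n[\zeta\wedge T_x]<\infty$. The function $\varphi_q(x)=\PP_x[e^{-qT_0}]$ satisfies
$$\varphi_q(x)=1-\Phi(q)x+q\int_0^x(x-z)\varphi_q(z)\,\mu(dz),\qquad\Phi(q)=q\int\varphi_q\,d\mu .$$

We first show that (i) is equivalent to \eqref{H2}. Put $q=1/t$, $x=1/\Phi(1/t)$ and $\psi=t\Phi(1/t)$. Then $x$ increases continuously to infinity with $t$, $\psi$ is nondecreasing, and $t=x\psi$. The identities above give $\varphi_q\ge1/2$ on $[0,x/2]$. Together with $\varphi_q(2x)\ge0$, they yield
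$$\tfrac12\,\mu([0,x/2])\le\psi\le2\,\mu([0,2x]).$$
So (i) holds if and only if $\psi$ is reverse doubling as a function of $x$.

Multiplying $x$ by $K$ multiplies $t$ by at least $K$. Multiplying $t$ by $2K$ either multiplies $\psi$ by at least $2$, or multiplies $x$ by at least $K$. Hence $\psi$ is reverse doubling in $x$ if and only if it is so in $t$. By \eqref{renewal}, this means that $m$ is reverse doubling. This property implies \eqref{H2}, as in the proof of Lemma \ref{sqrtlemma}. Conversely, it follows from \eqref{H2} by integrating $m'(t)/m(t)\ge1/(Ct)$.

By Proposition \ref{classes}, (ii) implies (iii). By the same proposition and Theorem \ref{converse}(a), (iii) implies \eqref{H2}, and hence (i).

Now assume (i). Then (H2) holds, $t\,r(t)\to\infty$, and $r(y)\le m(t)/y\le Ct\,r(t)/y$ for $1\le y\le t$. By convexity, for $1\le y\le t/2$,
\begin{equation}\label{convex}
\frac{r(t-y)}{r(t)}-1\le\frac{2y}t\,\frac{r(t/2)}{r(t)}\le C\,\frac yt\le C\,\frac{r(t)}{r(y)} .
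\end{equation}
So (H3) holds. For $x>0$ and $0<\delta<1/2$, the Markov property of $n$ at $T_x$ gives
$$\frac1x\,\PP_x[T_0>t]\le r(t)\le n[\zeta\wedge T_x>\delta t]+\frac1x\,\PP_x[T_0>(1-\delta)t].$$
The first term on the right is $O(1/t)=o(r(t))$. Using \eqref{convex} and letting $\delta\to0$, we find that $\PP_x[T_0>t]/r(t)$ is at most $x$ and tends to $x$ (compare \cite{SV}). This gives (H1), and \eqref{bar} with $\overline X=X$. Theorem \ref{main} now gives (ii).
\end{proof}

\begin{remark}
Condition (i) is satisfied by the speed measures of \cite{NN4}. It also allows singular measures, exponential growth, and oscillation between different powers. It fails for the null recurrent diffusion with $\mu(dx)=dx/(1+x)$, for which the conclusion of \cite{NN4} is therefore false.
\end{remark}

\section{The case where $A_\infty$ can be finite}\label{finite}
Let $X$ now be any submartingale of class $(\Sigma)$. For a nonnegative, $\Q$-integrable variable $H$, let $M(H)$ be the c\`adl\`ag $\PP$-martingale such that $\Q[H;\Lambda]=\PP[M_t(H);\Lambda]$ for $\Lambda\in\F_t$ (see \cite{NN3}). For $E=e^{-A_\infty}$, it is shown in \cite{NN1} that
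\begin{equation}\label{ME}
M_t(E)=e^{-A_t}(1+X_t)-\PP[E\mid\F_t].
\end{equation}
In particular, $X$ has a $\PP$-a.s.\ finite limit $X_\infty$ on $\{A_\infty<\infty\}$. We set $B=\{A_\infty<\infty,\ X_\infty>0\}$.

The following theorem is proved in \cite{NN3} when $A_\infty=\infty$ a.s., in which case $\PP[B]=0$. We follow that proof, except at the step where it uses that $X_t\to\infty$, $\Q$-a.e. This can now be false, and we use \eqref{cond} instead.

\begin{theorem}
\begin{itemize}
\item[(a)] For every nonnegative, $\Q$-integrable $H$, one has $M_t(H)/X_t\to H$, $\Q$-a.e.
\item[(b)] Let $\Gamma$ be nonnegative and adapted, with a $\Q$-a.e.\ limit $\Gamma_\infty$. Suppose that $\Gamma_tX_t\le M_t(H)$ for all $t$ and some such $H$. Then $\PP[\Gamma_tX_t;\Lambda]\to\Q[\Gamma_\infty;\Lambda]$ for all $\Lambda\in\bigcup_s\F_s$.
\item[(c)] Every nonnegative c\`adl\`ag supermartingale $Z$ has a unique decomposition
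$$Z_t=M_t(z)+\PP[W\mid\F_t]+\xi_t$$
with the following properties: $z\in L^1_+(\Q)$; $W\in L^1_+(\PP)$ and $W$ vanishes on $B$; $\xi$ is a nonnegative c\`adl\`ag supermartingale such that $\xi_t\to0$, $\PP$-a.s., and $\xi_t/X_t\to0$, $\Q$-a.e. One has $z=\lim Z_t/X_t$, $\Q$-a.e., and $W=Z_\infty\one_{B^c}$, $\PP$-a.s.
\end{itemize}
\end{theorem}
\begin{proof}
If $\Q=0$, then $X=0$ and only the Riesz decomposition remains. Otherwise, let $\mathbb S=(E/\Q[E]).\Q$, a probability measure equivalent to $\Q$. Under $\mathbb S$, the process $M(E)$ never vanishes, and
$$M_t(H)/M_t(E)=\mathbb S[H/E\mid\F_t]\longrightarrow H/E.$$
Since $A_\infty=A_t$ on $\{g\le t\}$, formula \eqref{master} gives
\begin{equation}\label{cond}
e^{-A_t}X_t/M_t(E)=\mathbb S[g\le t\mid\F_t].
\end{equation}
By right-continuity, $\mathbb S$-a.s., the left side lies between $\mathbb S[g\le s\mid\F_t]$ and $1$ for all $t\ge s$. As $g<\infty$, it tends to $1$. Thus $M_t(E)/X_t\to E$, and (a) follows.

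For (b), we may add $E$ to $H$. Then
$$\PP[\Gamma_tX_t;\Lambda]=\Q\Big[H\,\frac{\Gamma_tX_t}{M_t(H)};\Lambda\Big]$$
for large $t$. The quotient is at most $1$ and tends to $\Gamma_\infty/H$, so dominated convergence applies.

For (c), the process $Z/M(E)$ is a nonnegative $\mathbb S$-supermartingale. So $z=\lim Z_t/X_t$ exists $\Q$-a.e., and Fatou's lemma gives $\mathbb S[z/E\mid\F_t]\le Z_t/M_t(E)$. Hence $z$ is $\Q$-integrable and $M(z)\le Z$.

The $\PP$-a.s.\ limit of $M_t(H)$ is the density of the absolutely continuous part of $H.\Q$ with respect to $\PP$. By \eqref{ME} and $\Q[A_\infty=\infty]=0$, the absolutely continuous part of $\Q$ is $X_\infty\one_B.\PP$. In particular, $\Q$-negligible subsets of $B$ are $\PP$-negligible, and
$$M_\infty(z)=zX_\infty\one_B=Z_\infty\one_B\qquad\PP\text{-a.s.}$$
Thus $Z-M(z)$ is a nonnegative supermartingale with limit $W=Z_\infty\one_{B^c}$. By (a), it is $o(X_t)$, $\Q$-a.e. It follows that $\xi_t=Z_t-M_t(z)-\PP[W\mid\F_t]$ has the required properties, and that $\PP[W\mid\F_t]=o(X_t)$, $\Q$-a.e.

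In any decomposition of the stated kind, the $\PP$-a.s.\ limit on $B^c$ identifies $W$. Dividing by $X_t$ and taking the $\Q$-a.e.\ limit then identifies $z$, and hence $\xi$.
\end{proof}

\end{document}
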